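\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tJ}{\widetilde J_\nu}
\newcommand{\hJ}{\widehat J_\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent
{\Large\bf Infinite Particle Limit of Non-Colliding Generalized\\[1mm]
Meanders and Wronskian Integrals}

\vskip 0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
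\noindent{\bf Abstract.}
Katori and Tanemura showed that $N$ non-colliding squared generalized meanders, observed near the final time $T=N$, converge to a Pfaffian process whose kernel is built from Riemann--Liouville differintegrals of Bessel functions. We give a short proof of this theorem. In a suitably normalized Laguerre basis the finite kernel consists of discrete Wronskian sums, and the limit $N\to\infty$ is a limit of Riemann sums. The differintegrals are identified by their action on powers and on exponentials. The proof covers all parameters $\nu>-1$, $\kappa\in[0,2(\nu+1))$ and both parities of $N$, and it includes the bounds needed for convergence in distribution. One sign in the original statement is corrected.

\vskip 0.3cm
\noindent{\bf running head:} Generalized meanders and Wronskian integrals

\vskip 0.2cm
\noindent{\it Key words or phrases:} non-colliding diffusions, generalized meanders, Pfaffian processes, Laguerre polynomials, Riemann--Liouville differintegrals

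\section{Introduction}

Dyson \cite{Dyson} turned the eigenvalue distributions of random matrix theory into laws of diffusing particles that repel each other. For the Gaussian unitary ensemble these particles are Brownian motions conditioned not to collide. K\"onig and O'Connell \cite{KO} found the analogous description of the chiral unitary ensemble by squared Bessel processes. If collisions are forbidden only up to a finite time $T$, the system is inhomogeneous in time, and its statistics pass from unitary to orthogonal type as the time approaches $T$. Katori and Tanemura \cite{KT04} realized such transitions for chiral and Bogoliubov--de Gennes ensembles by non-colliding copies of Yor's {\it generalized meander} \cite{Yor}, a process with two parameters $(\nu,\kappa)$.

The dynamical correlations in the transition regime were computed by Forrester, Nagao and Honner \cite{FNH} in a model corresponding to $\nu=\kappa\in\{0,1,2,\dots\}$, and by Nagao \cite{Nagao} for $(\nu,\kappa)=(1/2,1)$. The general case is the main theorem of Katori and Tanemura \cite[Theorem 2.1]{KT}. Their proof, written for even $N$, starts from a Fredholm Pfaffian. It expands skew-orthogonal polynomials in the Laguerre polynomials $L^\nu_j$, which diagonalize the transition density, and inverts the matrix of expansion coefficients. The differintegrals are then extracted from finite and infinite binomial sums, using asymptotics for differences of every order. The later paper \cite{Katori} reuses the same finite kernels, and we know of no other proof for general parameters.

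Here we prove the theorem without that expansion, its inversion, or the difference asymptotics. Three observations replace them.
\begin{enumerate}
\item[(i)] The transition density need not be diagonalized. It acts on exponentials $e^{-\lambda y}$ by an elementary formula, which is valid backward as well as forward in time.
\item[(ii)] In a suitable basis the inverse of the skew-symmetric form is a discrete Wronskian. One lemma on Riemann sums then gives all entries of the limit kernel, for either parity of $N$.
\item[(iii)] The identities needed in the limit have to be checked only on exponentials. For instance, the integral over $(1,\infty)$ in the kernel comes from a change of variables in a double integral, and no infinite tail sum has to be estimated.
\end{enumerate}

Several ingredients are known, although we derive them in the form we need. Theorem \ref{thm:finite} is the Pfaffian analogue of the Eynard--Mehta theorem; see \cite{FNH,Rains,KT} and, for a linear algebraic proof on finite sets, Borodin and Rains \cite[Theorem 1.9]{BR}. The use of point masses to generate correlation functions is taken from Tracy and Widom \cite{TW}. The operator $A$ of Section \ref{sec:skew} and its role in constructing skew-orthogonal polynomials are taken from Adler, Forrester, Nagao and van Moerbeke \cite{AFNM}. For even $N$ our basis is, up to normalization, the classical one of Nagao and Wadati \cite{NW}, which also underlies \cite{KT}. For odd $N$ we read de Bruijn's bordered Pfaffian \cite{dB} as adding a point at infinity, an idea related to that of Forrester and Mays \cite{FM}.

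Section \ref{sec:results} defines the processes and states the theorem. Section \ref{sec:pf} gives the Pfaffian formula for finite $N$, Section \ref{sec:skew} inverts the matrix that occurs in it, and Section \ref{sec:asym} passes to the limit. Two short computations are placed in the appendices. Only definitions are taken from \cite{KT}.

\section{Processes and Main Result}\label{sec:results}

\subsection{Non-colliding squared generalized meanders}

Fix $\nu>-1$ and $\kappa\in[0,2(\nu+1))$, and put
\[
a=\nu-\frac{\kappa}{2}>-1,\qquad b=\nu-\kappa,\qquad \alpha=2a+1=\nu+b+1>-1 .
\]
For $\beta>-1$ let
\[
j_\beta(\zeta)=\sum_{k=0}^\infty\frac{(-\zeta)^k}{k!\,\Gamma(k+\beta+1)}
=\zeta^{-\beta/2}J_\beta(2\sqrt\zeta).
\]
This function is entire and is $O(e^{\eta|\zeta|})$ for every $\eta>0$. With respect to $\mu(dy)=y^\nu dy$, the squared Bessel process of dimension $2(\nu+1)$ has the symmetric transition density
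\[
p_u(x,y)=(2u)^{-\nu-1}e^{-(x+y)/2u}\,j_\nu(-xy/4u^2),\qquad u>0,\quad x,y\ge0 .
\]

The squared generalized meander on $[0,T]$ is this process, started at $0$ and weighted by the power $-\kappa/2$ of its value at time $T$. Let ${\bf Y}(t)$, $t\in[0,T]$, be the system of $N$ non-colliding copies defined in \cite[Section 2.1]{KT}. It takes values in $\mathbb W_N=\{0\le y_1<\dots<y_N\}$ for $t>0$. Multiplying the defining transition densities shows that, for $0<t_1<\dots<t_M<t_{M+1}=T$, the joint law of ${\bf Y}(t_1),\dots,{\bf Y}(t_{M+1})$ on $\mathbb W_N^{M+1}$ is proportional to
\begin{multline}\label{law}
\Big\{\prod_{i<j}\big(y^{(1)}_j-y^{(1)}_i\big)\prod_i e^{-y^{(1)}_i/2t_1}\Big\}
\prod_{m=1}^M\det\Big[p_{t_{m+1}-t_m}\big(y^{(m)}_i,y^{(m+1)}_j\big)\Big]\\
\times\prod_{m=1}^M\prod_i\mu\big(dy^{(m)}_i\big)\ \prod_i\big(y^{(M+1)}_i\big)^a\,dy^{(M+1)}_i .
\end{multline}
From now on $T=N$. We set $\Xi_N(s)=\{Y_1(N+s),\dots,Y_N(N+s)\}$ for $-N<s<0$, and $\Xi_N(s)=\{0\}$ for $s\le -N$. Configurations are regarded as counting measures, with the vague topology.

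We write $z=(s,x)$ and $w=(t,y)$ for space-time points. The multitime correlation function $\rho(z_1,\dots,z_k)$ is the density, with respect to $dx_1\cdots dx_k$, of the $k$-th factorial moment measure. The times $s_i$ need not be distinct.

\subsection{Differintegrals of Bessel functions}

For $c\in\mathbb R$ and $n=\max\{\lfloor c+1\rfloor,0\}$, the left and right Riemann--Liouville differintegrals are
\begin{align*}
{}_0{\bf D}^c_\eta f(\eta)&=\frac1{\Gamma(n-c)}\Big(\frac d{d\eta}\Big)^n\int_0^\eta(\eta-\xi)^{n-c-1}f(\xi)\,d\xi,\\
{}_\eta{\bf D}^c_\infty f(\eta)&=\frac1{\Gamma(n-c)}\Big(-\frac d{d\eta}\Big)^n\int_\eta^\infty(\xi-\eta)^{n-c-1}f(\xi)\,d\xi .
\end{align*}
The beta and gamma integrals give, for $\beta>-1$ and ${\rm Re}\,\lambda>0$,
\begin{equation}\label{rules}
{}_0{\bf D}^c_\eta\,\frac{\eta^\beta}{\Gamma(\beta+1)}=\frac{\eta^{\beta-c}}{\Gamma(\beta-c+1)},
\qquad
{}_\eta{\bf D}^c_\infty\, e^{-\eta/\lambda}=\lambda^{-c}e^{-\eta/\lambda}.
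\end{equation}
In the notation of \cite{KT},
\begin{align*}
\tJ^{(c)}(\theta,\eta,x,s)&={}_0{\bf D}^c_\eta\big[(\theta\eta x)^\nu j_\nu(\theta\eta x)e^{2s\theta\eta}\big],\\
\hJ^{(c)}(\theta,\eta,x,s)&={}_\eta{\bf D}^c_\infty\big[j_\nu(\theta\eta x)e^{2s\theta\eta}\big]\qquad(s<0).
\end{align*}

\subsection{Results}

For $s,t<0$ and $x,y>0$ define
\begin{align*}
\cD(z,w)&=-\frac1{4(xy)^{\kappa/2}}\int_0^1d\theta\,\theta^{1-\kappa}
\Big[\tJ^{(-b-1)}(\theta,1,x,-s)\,\tJ^{(-b)}(\theta,1,y,-t)\\
&\hspace{4.5cm}-\tJ^{(-b)}(\theta,1,x,-s)\,\tJ^{(-b-1)}(\theta,1,y,-t)\Big],\\
\tI(z,w)&=(xy)^{\kappa/2}\int_1^\infty d\theta\,\theta^{\kappa-1}\int_1^\infty d\xi\,\xi^a
\Big[\hJ^{(b+1)}(\theta,\xi,x,s)\,\hJ^{(b+1)}(\theta,1,y,t)\\
&\hspace{4.5cm}-\hJ^{(b+1)}(\theta,1,x,s)\,\hJ^{(b+1)}(\theta,\xi,y,t)\Big],\\
\cS(z,w)&=\frac12\Big(\frac xy\Big)^{\kappa/2}\int_0^1d\theta\,
\Big[\hJ^{(b+1)}(\theta,1,x,s)\,\tJ^{(-b-1)}(\theta,1,y,-t)\\
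&\qquad-\big\{a\tJ^{(-b-1)}(\theta,1,y,-t)-\tJ^{(-b)}(\theta,1,y,-t)\big\}
\int_1^\infty d\xi\,\xi^a\hJ^{(b+1)}(\theta,\xi,x,s)\Big],\\
\tS(z,w)&=\cS(z,w)-{\bf 1}_{(s<t)}\Big(\frac yx\Big)^{b/2}
\int_0^\infty d\theta\,J_\nu(2\sqrt{\theta x})J_\nu(2\sqrt{\theta y})e^{2(s-t)\theta}.
\end{align*}

\begin{thm}[Katori--Tanemura]\label{thm:main}
As $N\to\infty$, the finite dimensional distributions of $\Xi_N(s)$, $s<0$, converge to those of a process $\Xi_\infty(s)$, $s<0$. Its multitime correlation functions are
\[
\rho(z_1,\dots,z_k)=\Pf\big[\cA(z_i,z_j)\big]_{1\le i,j\le k},\qquad
\cA(z,w)=\begin{pmatrix}\cD(z,w)&\tS(w,z)\\-\tS(z,w)&-\tI(z,w)\end{pmatrix}.
\]
\end{thm}

We shall work with a shorter form of this kernel. For $\theta>0$ put
\[
V_z(\theta)=\theta^{-a}\,{}_0{\bf D}_\theta^{-b-1}\big[\theta^\nu j_\nu(\theta x)e^{-2s\theta}\big],\qquad
W_z(\theta)={}_\theta{\bf D}_\infty^{b+1}\big[j_\nu(\theta x)e^{2s\theta}\big],
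\]
\[
U_z(\theta)=\int_\theta^\infty\xi^aW_z(\xi)\,d\xi,\qquad
Q(z,w)={\bf 1}_{(s<t)}\,p_{t-s}(x,y).
\]
We denote Wronskian integrals by $[F,G]_{\theta_0}^{\theta_1}=\int_{\theta_0}^{\theta_1}(FG'-F'G)\,d\theta$, and set
\begin{equation}\label{K}
K(z,w)=\begin{pmatrix}
-\frac14[V_z,V_w]_0^1&-\frac12[V_z,U_w]_0^1-Q(w,z)\\[1mm]
-\frac12[U_z,V_w]_0^1+Q(z,w)&[U_z,U_w]_1^\infty
\end{pmatrix}.
\end{equation}
Direct substitution (Appendix \ref{app:A}) gives
\begin{equation}\label{gauge}
\cA(z,w)=\diag(x^a,x^{\kappa/2})\,K(z,w)\,\diag(y^a,y^{\kappa/2}).
\end{equation}
The first diagonal matrix has determinant $x^\nu$. So Theorem \ref{thm:main} says that the limiting correlation functions {\it with respect to $\mu$} are $\Pf[K(z_i,z_j)]$.

\vskip 0.3cm
\noindent{\bf Remark 1.}
In the June 2005 version of \cite{KT}, the formula for $\tI$ has an additional overall minus sign. (We have not compared the formula with the journal version.) That sign must be removed. The slip occurs in Section 4.3 there: the operator expression for $\tilde I^{m,n}$ yields the sum over $\ell\ge N/2$ with a plus sign, and this sum is then recorded with a minus sign.

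The two versions are not equivalent, since their two-point functions differ by $2\cD\tI$. For example, if $(\nu,\kappa)=(1,2)$ and $x=0$, then $V_z=\theta e^{-2s\theta}$ and $U_z=e^{2s\theta}/2|s|$. Both diagonal entries of \eqref{K} are then nonzero for $s\ne t$ and $x=y=0$, so $\cD\tI\neq0$ for small $x,y>0$.

\section{Pfaffian Form of the Correlation Functions}\label{sec:pf}

\subsection{Two linear functionals}

Termwise integration gives
\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda y}j_\beta(\theta y)\,y^\beta dy=\lambda^{-\beta-1}e^{-\theta/\lambda},
\qquad {\rm Re}\,\lambda>0,\quad\theta\in\mathbb C .
\end{equation}
Let
\[
\Lambda_{(s,x)}(\lambda)=(1+2s\lambda)^{-\nu-1}\exp\Big(-\frac{\lambda x}{1+2s\lambda}\Big).
\]
By \eqref{laplace}, $\int e^{-\lambda x}p_u(x,y)\mu(dx)=\Lambda_{(u,y)}(\lambda)$ for $\lambda>0$. Replacing $\lambda$ by $\lambda/(1+2s\lambda)$, we get
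\begin{equation}\label{moebius}
\int\Lambda_{(s,x)}(\lambda)\,p_u(x,y)\,\mu(dx)=\Lambda_{(s+u,y)}(\lambda)
\qquad\text{if }\lambda>0,\ 1+2s\lambda>0 .
\end{equation}

Put $\eps=1/2N$ and $g_k(y)=(-y)^ke^{-\eps y}/k!$ for $k\ge0$. These are the Taylor coefficients of $e^{-\lambda y}$ at $\lambda=\eps$. For $-N<s\le0$ define a linear functional $\ell_z$ on their span by
\[
\ell_z(g_k)=\gamma_k(\eps),\qquad \gamma_k(\lambda)=\frac1{k!}\,\partial_\lambda^k\Lambda_z(\lambda).
\]
As a function of $x$, $\ell_{(s,x)}(g_k)$ is $e^{-x/2(N+s)}$ times a polynomial of exact degree $k$. Differentiating \eqref{moebius} gives
\begin{equation}\label{evolve}
\int\ell_{(s,x)}(f)\,p_u(x,y)\,\mu(dx)=\ell_{(s+u,y)}(f)\quad(s+u\le0),\qquad \ell_{(0,y)}(f)=f(y).
\end{equation}
Thus $\ell_z$ evolves $f$ backward from the final time.

For continuous functions that decay exponentially, let
\[
\omega(f,g)=\int_0^\infty\!\!\int_0^\infty\sgn(x-y)f(x)g(y)\,(xy)^a\,dx\,dy .
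\]
For $s<0$, the second functional is
\[
h_z(f)=\omega(f,q_z),\qquad\text{where}\quad q_z(\cdot)=p_{-s}(x,\cdot).
\]
To handle odd $N$ we adjoin a formal vector $\delta_\infty$, extend $\omega$ skew-symmetrically, and set
\[
\omega(\delta_\infty,f)=\int_0^\infty f(y)y^ady,\qquad \ell_z(\delta_\infty)=0 .
\]
Let $\cP_N$ be spanned by $g_0,\dots,g_{N-1}$, together with $\delta_\infty$ if $N$ is odd. De Bruijn's formula \cite{dB} reads
\begin{equation}\label{bruijn}
\int_{\mathbb W_N}\det[f_i(y_j)]\prod_jy_j^a\,dy_j=\pm\Pf[\omega(f_i,f_j)] .
\end{equation}
Here the sign depends only on $N$, and for odd $N$ the list $f_1,\dots,f_N$ is completed on the right side by $f_{N+1}=\delta_\infty$.

\subsection{The finite system as a Pfaffian process}

Let $\Omega$ be the matrix of $\omega$ in a basis of $\cP_N$. It is invertible, as the next proof shows. For linear functionals $u,v$ on $\cP_N$, written as columns of their values on the basis, put
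\[
\{u,v\}=u^{\sf T}\Omega^{-1}v .
\]
This number does not depend on the basis.

\begin{thm}\label{thm:finite}
At times in $(-N,0)$, the correlation functions of $\Xi_N$ with respect to $\mu$ are $\Pf[K_N(z_i,z_j)]$, where
\[
K_N(z,w)=\begin{pmatrix}
\{\ell_z,\ell_w\}&\{\ell_z,h_w\}-Q(w,z)\\[1mm]
\{h_z,\ell_w\}+Q(z,w)&\{h_z,h_w\}+\omega(q_z,q_w)
\end{pmatrix}.
\]
\end{thm}

\begin{proof}
Fix $z_1,\dots,z_k$ and $c_1,\dots,c_k>0$. Let $t_1<\dots<t_M$ be the distinct values of $N+s_i$. In \eqref{law}, replace $\mu$ at time $t_m$ by $\mu+\sum_{i:\,N+s_i=t_m}c_i\delta_{x_i}$, and call the total mass $Z(c)$. The density in \eqref{law} is symmetric in the coordinates at each time $t_m$, $m\le M$, and vanishes when two of them coincide. Hence
\begin{equation}\label{gen}
\frac{Z(c)}{Z(0)}=\sum_{I\subset\{1,\dots,k\}}r_I\prod_{i\in I}c_i ,
\end{equation}
where $r_I$ is the correlation function with respect to $\mu$ at the points $(z_i)_{i\in I}$, and $r_\emptyset=1$.

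The factor in braces in \eqref{law} is a nonzero multiple of $\det[\ell_{(t_1-N,\,y_j^{(1)})}(g_{i-1})]$. We integrate out the times $t_1,\dots,t_M$ in turn by Andr\'eief's identity
\[
\int_{\mathbb W_N}\det[f_i(y_j)]\det[\tilde f_i(y_j)]\prod_j\sigma(dy_j)=\det\Big[\int f_i\tilde f_j\,d\sigma\Big].
\]
All integrals converge absolutely, because $p_u$ preserves exponential decay. Inside the determinant, each time contributes either an atom or an integral against $\mu$. The integrals are evaluated by \eqref{evolve} before the first atom and by the Chapman--Kolmogorov equation after it. We are left with $\det[g^c_{i-1}(y_j^{(M+1)})]$, where
\[
f^c=f+\sum_{i,j}\ell_{z_i}(f)\,G_{ij}\,q_{z_j},\qquad
G=\mathsf c+\mathsf cQ\mathsf c+\mathsf cQ\mathsf cQ\mathsf c+\dots=(\mathsf c^{-1}-Q)^{-1}.
\]
Here $\mathsf c=\diag(c_i)$ and $Q=[Q(z_i,z_j)]$. The matrix $Q$ is strictly triangular when the points are ordered by time, so the series terminates and $\det G=\prod c_i$. Note also that $\delta_\infty^c=\delta_\infty$.

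By \eqref{bruijn}, $Z(c)$ is a constant multiple of $\Pf\Omega_c$, where $\Omega_c$ is the matrix of $(f,g)\mapsto\omega(f^c,g^c)$ on $\cP_N$. Since $Z(0)\neq0$, $\Omega$ is invertible. Let $X$ be the matrix with columns $\ell_{z_1},\dots,\ell_{z_k},h_{z_1},\dots,h_{z_k}$, and let $E=[\omega(q_{z_i},q_{z_j})]$. By bilinearity, $\Omega_c=\Omega+XBX^{\sf T}$ with
\[
B=\begin{pmatrix}GEG^{\sf T}&-G\\G^{\sf T}&0\end{pmatrix},\qquad
B^{-1}=\begin{pmatrix}0&\mathsf c^{-1}-Q^{\sf T}\\-\mathsf c^{-1}+Q&E\end{pmatrix},\qquad
\det B=\prod_ic_i^2 .
\]
Therefore
\[
\Big(\frac{Z(c)}{Z(0)}\Big)^2=\frac{\det\Omega_c}{\det\Omega}=\det B\,\det\big(B^{-1}+X^{\sf T}\Omega^{-1}X\big).
\]
Regrouped into $2\times2$ blocks, the last matrix is $\big[K_N(z_i,z_j)+\delta_{ij}c_i^{-1}\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)\big]$. Expanding its Pfaffian in the $c_i^{-1}$ gives
\[
\Big(\frac{Z(c)}{Z(0)}\Big)^2=\Big(\sum_I\Pf[K_N(z_i,z_j)]_{i,j\in I}\prod_{i\in I}c_i\Big)^2 .
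\]
The polynomial in parentheses and the polynomial \eqref{gen} have the same square and the same constant term $1$. They are therefore equal.
\end{proof}

\section{A Skew-Orthogonal Basis and the Inverse Matrix}\label{sec:skew}

\subsection{Laguerre functions}

Let $A=y\,\frac d{dy}+a+1$ and $\langle f,g\rangle=\int_0^\infty fg\,y^\alpha dy$. Since $y^aAg=(y^{a+1}g)'$, for $g$ in the span of the $g_k$ we have
\begin{equation}\label{Aomega}
\omega(f,Ag)=2\langle f,g\rangle,\qquad \omega(\delta_\infty,Ag)=0 .
\end{equation}
For $n\ge0$ put
\begin{equation}\label{phi}
\phi_n(y)=\frac{n!}{\Gamma(n+\alpha+1)}L_n^\alpha(y/N)\,e^{-y/2N}
=\sum_{k=0}^n\frac{n(n-1)\cdots(n-k+1)}{N^k\,\Gamma(k+\alpha+1)}\,g_k(y).
\end{equation}
We use the orthogonality of the Laguerre polynomials $L_n=L_n^\alpha$ and the relations \cite[Section 5.1]{Szego}
\[
xL_n'=nL_n-(n+\alpha)L_{n-1},\qquad
xL_n=-(n+1)L_{n+1}+(2n+\alpha+1)L_n-(n+\alpha)L_{n-1}.
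\]
They give
\begin{equation}\label{lag}
\langle\phi_m,\phi_n\rangle=\frac{N^{\alpha+1}\,n!}{\Gamma(n+\alpha+1)}\,\delta_{mn},\qquad
2A\phi_n=(n+\alpha+1)\phi_{n+1}-n\phi_{n-1}.
\end{equation}
We normalize so that the last right-hand side becomes a plain difference. Let
\[
\tau_n=2^a\,\frac{\Gamma(n/2+a+1)}{\Gamma(n/2+1)} .
\]
The functional equation of $\Gamma$, the duplication formula and Stirling's formula give, respectively,
\begin{equation}\label{tau}
(n+2)\tau_{n+2}=(n+\alpha+1)\tau_n,\qquad
(n+1)\tau_n\tau_{n+1}=\frac{\Gamma(n+\alpha+1)}{n!},\qquad
\tau_n\sim n^a .
\end{equation}
Define $e_n=N^{-a-1}(n+1)\tau_{n+1}\phi_n$ for $n\ge0$, and $e_{-1}=e_{-2}=0$. {\it If $N$ is odd, add $2\delta_\infty$ to $e_n$ for every odd $n\ge-1$.} In both cases put
\[
d_n=e_{n+1}-e_{n-1},\qquad n\ge-1 .
\]
The added vectors cancel in $d_n$. From \eqref{Aomega}, \eqref{lag} and \eqref{tau} we obtain
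\begin{equation}\label{dn}
d_n=2N^{-a-1}\tau_n\,A\phi_n,\qquad \omega(e_m,d_n)=4\delta_{mn}\qquad(n\ge0,\ m\ge-1),
\end{equation}
and
\begin{equation}\label{e0}
e_0(y)=\frac{e^{-y/2N}}{N^{a+1}\tau_0},\qquad\int_0^\infty e_0(y)\,y^ady=2 .
\end{equation}

\subsection{Inversion as a Wronskian sum}

Let $\cN=\{N-2,N-4,\dots,n_0\}$, where $n_0=0$ for even $N$ and $n_0=-1$ for odd $N$.

\begin{lem}\label{lem:inverse}
For linear functionals $u,v$ on $\cP_N$,
\begin{equation}\label{wronski}
\{u,v\}=-\frac14\sum_{n\in\cN}\big[u(e_n)v(d_n)-u(d_n)v(e_n)\big].
\end{equation}
\end{lem}

\begin{proof}
The vectors $e_n,d_n$ ($n\in\cN$) lie in $\cP_N$, and their number is $\dim\cP_N$. It suffices to show that, for $m,n\in\cN$,
\[
\omega(e_m,e_n)=\omega(d_m,d_n)=0,\qquad\omega(e_m,d_n)=4\delta_{mn}.
\]
For any $-1\le m<n$ of equal parity,
\begin{equation}\label{tele}
e_n=e_m+d_{m+1}+d_{m+3}+\dots+d_{n-1},
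\end{equation}
so $\omega(e_m,e_n)=0$ by \eqref{dn}. This also gives $\omega(d_m,d_n)=0$, since $d_m$ and $d_n$ are combinations of $e$'s of one parity.

The last relation is \eqref{dn} unless $N$ is odd and $n=-1$, where $d_{-1}=e_0$. In that case $\omega(e_{-1},e_0)=4$ by \eqref{e0}. For odd $m\ge1$, \eqref{tele} and \eqref{dn} give $\omega(e_m,e_0)=\omega(e_{-1},e_0)+\omega(d_0,e_0)=4-4=0$.
\end{proof}

\section{Asymptotics of the Matrix Kernel}\label{sec:asym}

Below, $s<0$ is fixed and $N\ge4|s|$. All constants are uniform in $N$ and in $x$ ranging over a bounded subset of $[0,\infty)$.

\subsection{Riemann sums}

Let $F\in C[0,1]\cap C^1(0,1]$. We say that a functional $v$, depending on $N$, has {\it profile} $F$ if the following conditions hold.
\begin{enumerate}
\item[(P1)] $v(2\delta_\infty)=F(0)$, and $v(e_0)\to F(0)$ as $N\to\infty$.
\item[(P2)] $\frac N2\,v(d_n)\to F'(\theta)$ whenever $n/N\to\theta\in(0,1]$ with $n\le N-2$.
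\item[(P3)] $|v(e_0)|\le C$, and $N|v(d_n)|\le C\big((n+1)/N\big)^a$ for $0\le n\le N-2$.
\end{enumerate}

\begin{lem}\label{lem:riemann}
If $u$ and $v$ have profiles $F$ and $G$, then $\{u,v\}\to-\frac14[F,G]_0^1$. Moreover, $|\{u,v\}|$ is bounded in terms of $a$ and the constants in {\rm (P3)}.
\end{lem}

\begin{proof}
For each $\eta>0$, the convergence in (P2) is uniform over $n\ge\eta N$. Since $a>-1$, (P3) shows that $\sum_{0\le n<\eta N}|v(d_n)|=O(\eta^{a+1})$ for $\eta\ge1/N$. So small indices are negligible in the Riemann sums that follow, all of which have mesh $2/N$.

For $n\in\cN$, apply $v$ to \eqref{tele} with $m=n_0$. We find that $v(e_n)$ is bounded, and that it tends to $G(0)+\int_0^\theta G'=G(\theta)$ when $n/N\to\theta$. The same holds for $u$ and $F$. Hence the terms of \eqref{wronski} with $n\ge0$ form a bounded Riemann sum converging to $-\frac14[F,G]_0^1$. For odd $N$ there is one more term, containing $u(2\delta_\infty)v(e_0)-u(e_0)v(2\delta_\infty)$. It is bounded and tends to $0$ by (P1).
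\end{proof}

\subsection{Asymptotics of $\ell_z$}

\begin{prop}\label{prop:left}
The functional $\ell_z$ has profile $V_z$.
\end{prop}

\begin{proof}
The function $\Lambda_z$ is analytic and bounded on $|\lambda|\le1/(4|s|)$. So $\gamma_k(\eps)\to\gamma_k(0)$, and Cauchy's estimate gives $|\gamma_k(\eps)|\le C^{k+1}$. Expanding $\Lambda_z(\lambda)=\sum_i(-\lambda x)^i(1+2s\lambda)^{-\nu-1-i}/i!$ by the binomial series, we find
\[
\frac{\gamma_k(0)}{\Gamma(k+\nu+1)}=\sum_{i+l=k}\frac{(-x)^i}{i!\,\Gamma(i+\nu+1)}\,\frac{(-2s)^l}{l!}.
\]
This is the coefficient of $\theta^k$ in the entire function $j_\nu(\theta x)e^{-2s\theta}$. Applying \eqref{rules} termwise,
\begin{equation}\label{Vseries}
V_z(\theta)=\sum_{k=0}^\infty\frac{\gamma_k(0)\,\theta^{k+a+1}}{\Gamma(k+\alpha+1)} .
\end{equation}
In particular $V_z(0)=0=\ell_z(\delta_\infty)$. Also $\ell_z(e_0)=O(N^{-a-1})$ by \eqref{e0}, so (P1) holds.

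Since $Ag_k=(k+a+1)g_k+\eps(k+1)g_{k+1}$, formulas \eqref{phi} and \eqref{dn} give
\[
\frac N2\,\ell_z(d_n)=\frac{\tau_n}{N^a}\sum_{k=0}^n\frac{n(n-1)\cdots(n-k+1)}{N^k}\cdot
\frac{(k+a+1)\gamma_k(\eps)+\eps(k+1)\gamma_{k+1}(\eps)}{\Gamma(k+\alpha+1)} .
\]
The first fraction in the sum lies in $[0,1]$ and tends to $\theta^k$ when $n/N\to\theta$. The second is dominated by a summable sequence independent of $N$. As $\tau_n\sim n^a$, this proves (P3). The limit is the derivative of \eqref{Vseries}, which proves (P2).
\end{proof}

\subsection{Asymptotics of $h_z$}

The next lemma is proved in Appendix \ref{app:B}. Its first identity is a form of the classical fact that fractional integration shifts the order of a Hankel transform.

\begin{lem}\label{lem:hankel}
For $s,t<0$, the function $W_z$ is continuous on $[0,\infty)$ and decays exponentially, and
\[
{\rm(a)}\ \ W_z(\theta)=\langle j_\alpha(\theta\,\cdot),q_z\rangle,\qquad
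{\rm(b)}\ \ U_z(0)=\int_0^\infty q_z(y)y^ady,\qquad
{\rm(c)}\ \ [U_z,U_w]_0^\infty=\omega(q_z,q_w).
\]
\end{lem}

\begin{prop}\label{prop:right}
The functional $h_z$ has profile $2U_z$.
\end{prop}

\begin{proof}
We have $0\le q_z(y)\le Ce^{-y/4|s|}$. By (b), $h_z(2\delta_\infty)=2U_z(0)$. By \eqref{e0},
\[
h_z(e_0)=\int_0^\infty q_z(y)\,y^a\Big(2-2\int_0^ye_0(\xi)\xi^ad\xi\Big)dy .
\]
The factor in parentheses lies in $[-2,2]$ and tends to $2$. This gives (P1) and the first bound in (P3).

By \eqref{Aomega} and \eqref{dn},
\[
\frac N2\,h_z(d_n)=-2\,\frac{\tau_n}{N^a}\,\langle\phi_n,q_z\rangle .
\]
The series \eqref{phi} shows that $|\phi_n(y)|\le j_\alpha(-y)$ for $n\le N$, and that $\phi_n(y)\to j_\alpha(\theta y)$ when $n/N\to\theta$. Since $j_\alpha(-y)q_z(y)y^\alpha$ is integrable, (P3) follows. By dominated convergence and (a), the limit is $-2\theta^aW_z(\theta)=2U_z'(\theta)$.
\end{proof}

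\subsection{Proof of Theorem \ref{thm:main}}

Apply Lemma \ref{lem:riemann} and Propositions \ref{prop:left} and \ref{prop:right} to the kernel of Theorem \ref{thm:finite}. Three entries of $K_N$ converge at once to the corresponding entries of \eqref{K}. By Lemma \ref{lem:hankel}(c), the fourth converges to
\[
-[U_z,U_w]_0^1+[U_z,U_w]_0^\infty=[U_z,U_w]_1^\infty .
\]
Thus $K_N\to K$ pointwise. For fixed times, the entries are bounded uniformly in $N$ and in $x,y$ in compact subsets of $[0,\infty)$.

Fix a finite set $S$ of negative times. Regard $(\Xi_N(s))_{s\in S}$ as a point process on $S\times[0,\infty)$, with the locally finite reference measure $\bar\mu=(\text{counting measure})\otimes\mu$. By Hadamard's inequality, on each compact set
\begin{equation}\label{hadamard}
\big|\Pf[K_N(z_i,z_j)]_{1\le i,j\le k}\big|\le C^k(2k)^{k/2}.
\end{equation}
For continuous $f\ge0$ with compact support, the Laplace functional is
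\[
\mathbb E\exp\Big(-\sum_{s\in S}\sum_{x\in\Xi_N(s)}f(s,x)\Big)
=\sum_{k=0}^\infty\frac1{k!}\int\Pf[K_N(z_i,z_j)]\prod_{i=1}^k\big(e^{-f(z_i)}-1\big)\bar\mu(dz_i).
\]
By \eqref{hadamard} and dominated convergence, it tends to the same series with $K$ in place of $K_N$.

The bound \eqref{hadamard} also shows that every moment of the number of points in a compact set is bounded in $N$. So the point processes are tight. All subsequential limits have the same Laplace functional, and hence the sequence converges in distribution (see \cite[Chapter 16]{Kallenberg} for these criteria). By uniform integrability the factorial moment measures converge as well. The limit therefore has correlation functions $\Pf[K(z_i,z_j)]$ with respect to $\bar\mu$. It has no multiple points, because $\bar\mu$ has no atoms.

The limit laws for different sets $S$ are consistent, so Kolmogorov's extension theorem gives the process $\Xi_\infty$. By \eqref{gauge}, its correlation functions with respect to Lebesgue measure are $\Pf[\cA(z_i,z_j)]$. \qed

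\appendix
\vskip 0.7cm
\noindent{\LARGE\bf Appendices}

\section{Proof of (\ref{gauge})}\label{app:A}

Both differintegrals in $\eta$ obey the scaling rule ${\bf D}^c[f(\theta\eta)]=\theta^c({\bf D}^cf)(\theta\eta)$. Also ${}_0{\bf D}_\theta^{-b}=\frac d{d\theta}\,{}_0{\bf D}_\theta^{-b-1}$. Since $a-b=\kappa/2$, we get
\begin{align*}
\tJ^{(-b-1)}(\theta,1,x,-s)&=x^\nu\theta^{\kappa/2-1}V_z,&
\tJ^{(-b)}(\theta,1,x,-s)&=x^\nu\theta^{\kappa/2-1}(aV_z+\theta V_z'),\\
\hJ^{(b+1)}(\theta,1,x,s)&=-\theta^{1-\kappa/2}U_z',&
\int_1^\infty\xi^a\hJ^{(b+1)}(\theta,\xi,x,s)\,d\xi&=\theta^{-\kappa/2}U_z .
\end{align*}
When these are inserted into the definitions, all powers of $\theta$ cancel, and
\[
\cD=-\tfrac14(xy)^a[V_z,V_w]_0^1,\qquad
\cS=\tfrac12x^{\kappa/2}y^a[U_z,V_w]_0^1,\qquad
\tI=-(xy)^{\kappa/2}[U_z,U_w]_1^\infty .
\]
Weber's second exponential integral \cite[Section 13.31]{Watson} states that, for $\lambda>0$ and $\xi,\xi'\in\mathbb C$,
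\begin{equation}\label{weber}
\int_0^\infty e^{-\lambda r}j_\nu(\xi r)j_\nu(\xi'r)\,r^\nu dr
=\lambda^{-\nu-1}e^{-(\xi+\xi')/\lambda}\,j_\nu(-\xi\xi'/\lambda^2).
\end{equation}
With $\lambda=2(t-s)$, $\xi=x$ and $\xi'=y$, it gives $\tS=\cS-x^{\kappa/2}y^aQ(z,w)$. This proves \eqref{gauge}. \qed

\section{Proof of Lemma \ref{lem:hankel}}\label{app:B}

Put $u=-s$. By residues,
\[
j_\nu(-xy/4u^2)=\frac1{2\pi i}\oint_{|\zeta|=1/4u}e^{\zeta y}\sum_{k=0}^\infty\frac{(x/4u^2)^k}{\Gamma(k+\nu+1)\,\zeta^{k+1}}\,d\zeta .
\]
Hence $q_z(y)=\int e^{-\lambda y}\,m_z(d\lambda)$ for a finite complex measure $m_z$ on the circle $|\lambda-1/2u|=1/4u$. On this circle ${\rm Re}\,\lambda$ and ${\rm Re}(1/\lambda)$ have positive lower bounds, which justifies all interchanges of integrals and derivatives below.

Use \eqref{weber} with $\lambda=1/2u$, $\xi=-x/4u^2$ and $\xi'=\theta$, and then \eqref{laplace}. This gives
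\[
j_\nu(\theta x)e^{2s\theta}=\int q_z(y)j_\nu(\theta y)\,\mu(dy)=\int\lambda^{-\nu-1}e^{-\theta/\lambda}\,m_z(d\lambda).
\]
By \eqref{rules},
\[
W_z(\theta)=\int\lambda^{-2a-2}e^{-\theta/\lambda}\,m_z(d\lambda),
\]
which is continuous and decays exponentially.

By linearity, it suffices to check (a)--(c) with $q_z(y)=e^{-\lambda y}$ and $W_z(\theta)=\lambda^{-2a-2}e^{-\theta/\lambda}$, and likewise with $\lambda'$ for $w$. By analytic continuation we may take $\lambda,\lambda'>0$. Then (a) is \eqref{laplace} with $\beta=\alpha$, and both sides of (b) equal $\Gamma(a+1)\lambda^{-a-1}$. For (c), the definition of $U$ gives
\[
[U_z,U_w]_0^\infty=(\lambda\lambda')^{-2a-2}\int_0^\infty\!\!\int_0^\infty
\sgn(\theta'-\theta)\,e^{-\theta/\lambda-\theta'/\lambda'}(\theta\theta')^a\,d\theta\,d\theta' .
\]
The substitution $\theta'=\lambda\lambda'\xi$, $\theta=\lambda\lambda'\eta$ turns the right side into
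\[
\int_0^\infty\!\!\int_0^\infty\sgn(\xi-\eta)\,e^{-\lambda\xi-\lambda'\eta}(\xi\eta)^a\,d\xi\,d\eta=\omega(q_z,q_w).
\]
This completes the proof. \qed

\end{document}
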